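# Exact limits of variable-delay feedback control of unstable steady states in retarded time-delayed systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which steady states of a retarded system of any dimension can be stabilized by delayed feedback with a constant gain matrix and one variable delay. No averaging over the modulation is used. Stabilization is impossible in exactly two cases: zero is a characteristic root, or the dimension is odd and the linearization consists of identical uncoupled scalar equations with nonnegative coefficients. In every other case, any prescribed decay rate is attained by a positive periodic delay with finitely many harmonics. For $\dot x=Ax+Bx(t-T_1)$ the criterion is $A+B\neq0$ and $\min(A,B)<0$. The limitation $A+B>0$ of the high-frequency theory therefore does not extend to finite frequencies. It fails for the zero equilibrium of the Mackey–Glass system, and when $B<0$ it fails even for a square-wave modulation.

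## I. Introduction

Among the methods of chaos control that followed the work of Ott, Grebogi and Yorke [1], the delayed feedback of Pyragas [2] has the advantage that the position of the target need not be known. Its best-known drawback is the odd-number limitation [3]. This was refuted for periodic orbits of autonomous systems [4]. It remains true, however, that no constant gain and constant delay can stabilize a steady state with an odd number of positive real eigenvalues [5,6].

Gjurchinovski and Urumov [7] showed that modulating the delay can greatly enlarge the control domain. The theory of this variable-delay feedback control (VDFC) replaces a rapidly modulated delay by a distributed one [8]. In Ref. [9] they treated scalar retarded systems with linearization $\dot x=Ax+Bx(t-T_1)$, and proved that high-frequency VDFC fails when $A+B>0$. Their simulations of the Mackey–Glass system suggested the same at all frequencies, and they left the question open. The later study of vector systems in Ref. [10] also proves an odd-number limitation at high frequency and reports numerically that it persists at low frequency.

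More is known when the gain varies in time. Periodic gains overcome the limitation for equilibria of ordinary differential equations [11,12], and time-dependent gains stabilize generic periodic orbits [13]. The scheme closest to VDFC is the act-and-wait method [14], since switching the gain off is equivalent to setting the delay to zero. Konishi, Kokame and Hara [15] used it to design a deadbeat delayed controller for a planar oscillator. Finite-time stabilization by a time-dependent delayed gain also appears in Ref. [16]. We borrow from these works the use of waiting intervals and the aim of making the period map vanish.

Here we keep the gain constant, allow arbitrary discrete and distributed delays in the system, and find a necessary and sufficient condition for VDFC to succeed (Theorem 2). The condition does not involve the number of unstable eigenvalues. It answers the question of Ref. [9] for all $A$, $B$ and $T_1$, and for each sign of the gain (Theorem 3).

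Section II derives the limitation that holds for every modulation, constructs controllers in all remaining cases, and then treats the square wave. Section III applies the results to the Mackey–Glass and Lorenz systems, and Section IV concludes. An approximation theorem is proved in the Appendix.

## II. Stability analysis

Consider $\dot x(t)=F(x_t)$ in $\mathbb R^N$, where $x_t(s)=x(t+s)$ for $-r\le s\le0$ and $F$ is continuously differentiable. We place the steady state at the origin. The linearization is

$$\dot x(t)=Lx_t=\int_{[0,r]}d\mu(s)\,x(t-s),\tag{1}$$

where $\mu$ is a real matrix-valued measure of finite total variation $\|\mu\|$ [17]. Enlarging $r$ if necessary, we assume $r>0$ and $\mu(\{r\})=0$. Put

$$J=\mu([0,r]),\qquad \Delta(\lambda)=\lambda I-\int e^{-\lambda s}d\mu(s).$$

The linearized system under VDFC is

$$\dot x(t)=Lx_t+K[x(t-\tau(t))-x(t)],\tag{2}$$

$$\tau(t)=T_2+\varepsilon f(\nu t).\tag{3}$$

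As in Refs. [9,10], $K$ is a constant real matrix, $f$ is $2\pi$-periodic with zero mean and $|f|\le1$, and $0\le\varepsilon\le T_2$. Equation (2) also has unique solutions for any bounded measurable $\tau\ge0$. Initial functions $\varphi$ are continuous on $[-H,0]$, with $H\ge\max(r,\sup\tau)$, and carry the supremum norm.

We call the steady state *rapidly stabilizable* if, for every $\alpha>0$, there are a gain $K$ and a delay (3), with $\varepsilon<T_2$ and $f$ a trigonometric polynomial, such that all solutions of (2) satisfy $|x(t)|\le Ce^{-\alpha t}\|\varphi\|$.

### A. A limitation valid for every modulation

If $\det J=0$, every constant in the kernel of $J$ solves (2), whatever the control. To find the second obstruction, take $N=1$ and $J>0$, and let $x$ be the solution with $\varphi\equiv1$.

Suppose first that $K\ge0$ and that $\mu$ is nonnegative on $(0,r]$. For small $\lambda>0$,

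$$\lambda+K(1-e^{-\lambda H})\le\int e^{-\lambda s}d\mu(s),$$

so $e^{\lambda t}$ is a subsolution of (2). Multiply $x(t)-e^{\lambda t}$ by $e^{(K-\mu(\{0\}))t}$. The product satisfies a Volterra equation with nonnegative kernel, forcing and initial data. Successive approximation gives $x(t)\ge e^{\lambda t}$.

Suppose instead that $K\le0$ and that $\mu([0,s])\ge0$ for all $s\ge0$. Expressed through $\dot x$, Eq. (2) reads

$$\dot x(t)=J+\int_0^t\mu([0,t-s])\,\dot x(s)\,ds+|K|\int_{\max(0,t-\tau(t))}^t\dot x(s)\,ds .$$

The kernel is again nonnegative, so $\dot x\ge0$. Keeping only $J$ and the part $s\le t-r$ of the first integral gives $\dot x(t)\ge Jx(t-r)$. Hence $x(t+r)\ge(1+Jr)\,x(t-r)$ for $t\ge0$.

Finally, let $N$ be odd and $\mu=\mu_0I$, with $\mu_0$ a nonzero nonnegative scalar measure. The matrix $K$ has a real left eigenvector $\mathbf w$. Then $\mathbf wx$ obeys a scalar equation of the form (2), and one of the two arguments applies whatever the sign of the eigenvalue. We have proved the following.

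**Theorem 1.** *For every bounded measurable $\tau\ge0$, Eq. (2) has an exponentially growing solution in each of these cases:*

*(a) $N=1$, $J>0$, $K\ge0$, and $\mu$ is nonnegative on $(0,r]$;*

*(b) $N=1$, $J>0$, $K\le0$, and $\mu([0,s])\ge0$ for all $s\ge0$;*

*(c) $N$ is odd, $K$ is arbitrary, and $\mu=\mu_0I$ with $\mu_0\ge0$, $\mu_0\ne0$.*

### B. High-gain limit of the controlled system

To obtain the decay rate $\alpha$, it suffices to construct one period of a measurable delay. Precisely, by Theorem A1 we need a gain $K$, numbers $P\ge H\ge r$, and a delay on $(0,P]$ with

$$0\le\tau(t)\le H,\qquad \tau(t)<t,\qquad \sup\tau<\frac2P\int_0^P\tau\,dt,\tag{4}$$

such that the period map $U:\varphi\mapsto x(P+\cdot)|_{[-H,0]}$ has $\|U\|<e^{-\alpha P}$.

We call an interval with $\tau=0$ *free*, since the control vanishes there. For free motion from a bounded Borel initial function, Gronwall's inequality gives

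$$|x(t)|\le e^{\|\mu\|t}\Big(|x(0)|+\|\mu\|\int_{-r}^0|x(s)|\,ds\Big).\tag{5}$$

Our gains will depend on a parameter $k\to\infty$, and we write $U_k$ for the period maps. Each period begins with the free interval $[0,r]$, and the later evolution depends only on $x|_{[0,r]}$. For $\|\varphi\|\le1$ these restrictions are uniformly bounded and uniformly Lipschitz. By the Arzelà–Ascoli theorem, *in estimating $\limsup\|U_k\|$ we may assume that the solutions converge uniformly on $[0,r]$.*

Let $K=kQ$, where all eigenvalues of $Q$ have positive real part. Consider an interval starting at $t_0$ on which $t-\tau(t)\le t_0$, and write $\hat x(t)=x(t-\tau(t))$. Let $b$ bound both $x_{t_0}$ and $\hat x$. In the variation-of-constants formula, the contribution of $Lx_t$ is at most $(C/k)\max(b,\sup|x|)$. For large $k$ it follows that $\sup|x|\le Cb$ and

$$x(t)=e^{-kQ(t-t_0)}x(t_0)+\int_0^{k(t-t_0)}Qe^{-Qs}\,\hat x(t-s/k)\,ds+O(b/k).\tag{6}$$

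In particular, the sample-and-hold delay $\tau(t)=t-t_*$ [18], with $t_*\le t_0$, gives

$$x(t)=x(t_*)+e^{-kQ(t-t_0)}[x(t_0)-x(t_*)]+O(b/k).$$

We call this operation *recalling* $x(t_*)$.

A *program* is a family of measurable delays $\tau_k$ on a fixed interval $[0,p]$, with $0\le\tau_k(t)\le t$. A matrix $X$ is *reachable* if some program has the following property: whenever the initial segments on $[-r,0]$ converge uniformly to a constant vector $c$ as $k\to\infty$, the final segments $x_p$ converge uniformly to the constant $Xc$. Let $\mathcal R$ be the set of reachable matrices. It has four properties.

**(R1)** *$\mathcal R$ is closed under products and contains $\Phi(t)$ for $t\ge0$, where $\Phi$ is the matrix solution of (1) equal to $I$ on $[-r,0]$.*

Products are obtained by concatenating programs. To reach $\Phi(t)$, move freely for a time $t$ and recall the last value for a time $2r$.

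**(R2)** *If $X,Y\in\mathcal R$ and $S\subset[0,\infty)$ is a Borel set, then*

$$Y+D_S(X-Y)\in\mathcal R,\qquad D_S=\int_SQe^{-Qs}ds .$$

Run the program for $Y$, ending at time $t_Y$. Recall $x(0)$ for a time $2r$, and run the program for $X$, ending at $t_X$. On $[t_X,t_X+1]$, feed back $x(t_X)$ when $k(t_X+1-t)\in S$, and $x(t_Y)$ otherwise. By (6), $x(t_X+1)\to D_SXc+(I-D_S)Yc$. Finish by recalling this value for a time $2r$.

**(R3)** *$\mathcal R$ is convex.*

Lyapunov's theorem states that a finite nonatomic measure with values in a finite-dimensional space has convex range [19]. The range of $S\mapsto D_S$ contains $0$ and $I$, hence every $\theta I$ with $0\le\theta\le1$. Now apply (R2).

**(R4)** *If $0\in\mathcal R$, the steady state is rapidly stabilizable with $K=kQ$.*

Move freely on $[0,r]$, recall $x(r)$ for a time $2r$, and run the program for the zero matrix. Call the time now reached $p$. Recall $x(p)$ on $[p,2p]$, and use $\tau=p$ on $[2p,6p]$.

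With $H=p$ and $P=6p$, the mean delay is at least $2p/3$, so (4) holds. If the solutions converge on $[0,r]$, then $x_p\to0$. Applying (6) on five successive intervals of length $p$ shows that $x\to0$ uniformly on $[p,6p]$. Thus $\|U_k\|\to0$ with $P$ fixed, which gives every rate $\alpha$.

### C. Stability of vector systems

Assume $\det J\ne0$. We show that $0\in\mathcal R$ for a suitable $Q$ if $N$ is even, or if $\mu$ is not a scalar measure times $I$.

We first choose a projection $E$. For even $N$ take $E=0$.

For odd $N$, note that the Laplace transform $Z$ of $\Phi-I$ satisfies $\Delta(\lambda)Z(\lambda)=J/\lambda$. If every $\Phi(t)$ were a multiple of $I$, the same would hold for $J=\dot\Phi(0^+)$, then for $\Delta(\lambda)$, and hence for $\mu$. So some $X_0=\Phi(t_0)$ is not a multiple of $I$.

Choose a column $\mathbf v$ such that $\mathbf v$ and $X_0\mathbf v$ are independent. On the affine space of rows $\mathbf w$ with $\mathbf w\mathbf v=1$, the function $\mathbf wX_0^2\mathbf v$ is affine, while $(\mathbf wX_0\mathbf v)^2$ is not. Choose $\mathbf w$ where they differ, and put $E=\mathbf v\mathbf w$. Then

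$$EX_0(I-E)X_0E=\big[\mathbf wX_0^2\mathbf v-(\mathbf wX_0\mathbf v)^2\big]E\ne0.\tag{7}$$

In both cases $\Pi=I-E$ is a projection of even rank, so there is a real matrix $\Omega=\Pi\Omega\Pi$ with $\Omega^2=-\Pi$. Fix any $\beta>0$ and set

$$Q=I+\beta\Omega.\tag{8}$$

This is a gain with a feedback phase, a device used in Refs. [4,10]. With $q=e^{-\pi/\beta}$, the set $S=[\pi/\beta,\infty)$ gives

$$D_S=e^{-\pi Q/\beta}=q(E-\Pi).$$

The negative sign on $\Pi$ allows extrapolation beyond stored values, as we now show.

Let $\overline{\mathcal R}$ be the closure of $\mathcal R$. Let $\mathcal D$ consist of all $D$ such that $Y+D(X-Y)\in\overline{\mathcal R}$ for all $X,Y\in\overline{\mathcal R}$. This set is closed and convex, and it contains every $D_S$. Applying the defining operation twice shows that it is closed under products. Exchanging $X$ and $Y$ shows that it is closed under $D\mapsto I-D$.

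Consequently $\mathcal D$ contains, in turn,

$$\tfrac12[qI+q(E-\Pi)]=qE,\qquad \lim_{n\to\infty}(I-qE)^n=\Pi,$$

$$\Pi\,q(E-\Pi)=-q\Pi,\qquad \Pi(I+q\Pi)=(1+q)\Pi .$$

It therefore contains $(1+q)^n\Pi$ and $-q(1+q)^n\Pi$ for all $n$, and by convexity all of $\mathbb R\Pi$. Thus $\overline{\mathcal R}$ contains the line

$$I+\mathbb R\,\Pi(\Phi(t)-I)\tag{9}$$

for each $t\ge0$.

A closed convex set that contains a line is invariant under translation along that line. The directions of lines in $\overline{\mathcal R}$ therefore form a linear space $\mathcal W$. It lies in $\mathcal A=\operatorname{span}\mathcal R$, which is an algebra with identity by (R1). If $V\in\mathcal W$ and $X\in\mathcal R$, then $X(I+\mathbb RV)$ and $(I+\mathbb RV)X$ lie in $\overline{\mathcal R}$. Hence $\mathcal W$ is a two-sided ideal of $\mathcal A$.

For small $t>0$, the matrix $\Phi(t)-I=tJ+o(t)$ is invertible. Its inverse belongs to $\mathcal A$ by the Cayley–Hamilton theorem, so (9) gives $\Pi\in\mathcal W$. For odd $N$ we then have $E=I-\Pi\in\mathcal A$, and (7) gives $E\in\mathcal W$.

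In both cases $I\in\mathcal W$, so $\mathcal W=\mathcal A$ and $\overline{\mathcal R}=\mathcal A$. A dense convex subset of a finite-dimensional space is the whole space. Hence $\mathcal R=\mathcal A$ contains $0$, and (R4) applies.

### D. Stability of scalar systems (positive gain)

Let $N=1$ and $J\ne0$, and suppose that $\mu$ is not nonnegative on $(0,r]$. We show that $0\in\mathcal R$ for $Q=1$.

By regularity of $\mu$, there are $0<s_1<s_2<r$, neither of them an atom, with $\mu((s_1,s_2))<0$. Let $\chi$ be the indicator function of $(-s_2,-s_1)$, and let $\zeta$ be the free solution with initial function $\chi$. Then

$$\zeta(t)=\mu((s_1,s_2))\,t+o(t).$$

Fix a small $t_1>0$ with $\zeta(t_1)<0<\Phi(t_1)$, and put $M=-\Phi(t_1)/\zeta(t_1)>0$.

By (R1), $\mathcal R$ contains $[1,\infty)$ if $J>0$, and $(0,1]$ if $J<0$. In either case it contains a pair $Y$ and $X=(1+M)Y$. Produce the values $Yc$ and $Xc$ as in (R2). Then recall $Yc$, $Xc$ and $Yc$ for the times $r-s_2$, $s_2-s_1$ and $s_1$, respectively.

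The resulting segment converges to $Yc\,(1+M\chi)$ in $L^1$ and at its right endpoint. By (5), free motion for a time $t_1$ leads in the limit to

$$Yc\,[\Phi(t_1)+M\zeta(t_1)]=0 .$$

Recalling this value for a time $2r$ shows that $0\in\mathcal R$.

### E. Stability of scalar systems (negative gain)

Let $N=1$, $J\neq0$ and $\mu(\{0\})=-a<0$. We prove rapid stabilizability with $K=-k$. Equation (2) becomes

$$\dot x(t)=g(t)+k[x(t)-x(t-\tau(t))],\qquad g(t)=Lx_t=-ax(t)+y(t),\tag{10}$$

where $y(t)=\int_{(0,r]}x(t-s)\,d\mu(s)$. The feedback now repels the state from its past values, so recalling is unavailable. We use short pulses of instability instead.

*A single pulse.* Put $\theta=6/5$ and, from a time $t_0$ on, take

$$\tau(t)=\min(t-t_0,\theta/k).$$

Let $\xi(t)=x(t_0+t)-x(t_0)$ for $t\ge0$, and $\xi=0$ for $t<0$. Then

$$\dot\xi=\eta-a\xi+k[\xi(t)-\xi(t-\theta/k)],\qquad \eta(t)=y(t_0+t)-ax(t_0).$$

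Hence $\xi=R_k*(\eta-a\xi)$, where $*$ denotes convolution, $R_k(t)=R(kt)$, and

$$R(t)=1+\int_{t-\theta}^tR(s)\,ds\quad(t\ge0),\qquad R(t)=0\quad(t<0).$$

Let $\sigma$ be the positive root of $\sigma=1-e^{-\theta\sigma}$. For $t\ge0$, both $R+5$ and $e^{\sigma t}$ solve the order-preserving equation $z(t)=\int_{t-\theta}^tz(s)\,ds$. Comparing their values on $[-\theta,0)$ gives

$$5e^{\sigma t}\le R(t)+5\le5e^{\sigma(t+\theta)}.$$

Since $R\ge1$ for $t\ge0$, it lies there between two positive multiples of $e^{\sigma t}$. Therefore

$$(R_k*R_k)(t)\le Ct\,R_k(t).\tag{11}$$

Given a *strength* $M>0$, end the pulse after the time $d_k$ defined by $\int_0^{d_k}R_k\,dt=M$. Then $d_k=O(k^{-1}\ln k)$. By (11), the Neumann series for $\xi$ gives

$$\xi=\widetilde R_k*\eta,\qquad \widetilde R_k=[1+O(d_k)]R_k\quad\text{on }[0,d_k].$$

In particular, $\sup|\xi|\le2M\sup|\eta|$ for large $k$. Also,

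$$\sup|\eta|\le\|\mu\|\,\|x_{t_0}\|+|\mu|((0,d_k])\sup|\xi|,$$

and $|\mu|((0,d_k])\to0$. So the solution is bounded by $C\|x_{t_0}\|$ during the pulse, uniformly in $k$. If $\eta$ converges uniformly to a constant $g_0$, then $\xi(d_k)\to Mg_0$.

*Jumps of either sign.* With $y$ frozen, a pulse produces the jump $x\mapsto x+Mg$ and multiplies $g$ by $1-aM$. A pulse of strength $2/a$ thus reverses the sign of $g$. If $\Gamma\le0$, following it immediately by a pulse of strength $2/a-\Gamma$ gives the net jump $x\mapsto x+\Gamma g$. Every real $\Gamma$ is therefore realized by one or two pulses.

Place such pulses at finitely many times $r<t_1<\dots<t_n$, none of whose positive differences is an atom of $\mu$, and let the motion be free otherwise. Suppose that the solutions converge uniformly on $[0,r]$. We claim that they remain bounded and converge to the left-continuous solution of

$$\dot x=g(t)\quad(t\ne t_j),\qquad x(t_j^+)=x(t_j)+\Gamma_jg(t_j),\tag{12}$$

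uniformly on $[0,t_1]$ and on compact subsets of each $(t_j,t_{j+1}]$ and of $(t_n,\infty)$.

The proof is by induction on $j$. Free intervals are covered by (5). Let $t^{(k)}\to t_j$ be any times within the $j$th group of pulses. The value of the $k$th solution at $t^{(k)}-s$ tends to $x(t_j-s)$ for every $s\in(0,r]$ other than the differences $t_j-t_i$, which form a $|\mu|$-null set. By dominated convergence, $y$ tends to $y(t_j)$ uniformly during these pulses. The single-pulse result then gives the jump in (12).

*Choice of the jumps.* Choose $0<h<r/2$ such that no positive multiple of $h$ is an atom of $\mu$. This excludes only countably many values. Use all the times $t_j=r+jh$ in $(r,4r)$, and let $t_m$ be the first one after $2r$. Set

$$\Gamma_j=-h\quad(j\ne m),\qquad \Gamma_m=-h-1/J.\tag{13}$$

In what follows $\|\varphi\|\le1$, and constants are independent of $h$.

A jump increases the running supremum of $|x|$ by at most a factor $1+|\Gamma_j|\,\|\mu\|$, and $\sum|\Gamma_j|\le3r+1/|J|$. So the solution of (12) and its total variation are bounded by a constant on $[0,5r]$. The total variation of $g$ on $[r,5r]$ is then bounded as well.

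With $t_0=r$, for $j\ne m$ we have

$$|x(t_j^+)-x(t_{j-1}^+)|=\Big|\int_{t_{j-1}}^{t_j}[g(s)-g(t_j)]\,ds\Big|\le h\operatorname*{Var}_{[t_{j-1},t_j]}g .\tag{14}$$

The right-hand sides sum to $O(h)$, and $x$ changes by $O(h)$ between consecutive jumps. Hence $x(t)=x(r)+O(h)$ on $[r,t_m]$.

This interval is longer than $r$, so $g(t_m)=Jx(r)+O(h)$. By (13), $x(t_m^+)=O(h)$. A second use of (14) gives $x=O(h)$ on $(t_m,4r]$, which contains $[3r,4r]$. Free motion then gives $x=O(h)$ on $[4r,5r]$.

*Completion of the period.* On $[5r,20r]$ take $\tau(t)=\min(t-5r,\,0.9/k)$. Then $\sup\tau\le1.2/k$, while the mean delay is at least $(0.675-o(1))/k$. So (4) holds for large $k$, with $H=r$ and $P=20r$.

On this last interval, (10) implies

$$\sup_{[5r,t]}|\dot x|\le\|\mu\|\sup_{[4r,t]}|x|+0.9\sup_{[5r,t]}|\dot x| .$$

The solution therefore grows there by at most the factor $e^{150\|\mu\|r}$. We conclude that $\limsup_k\|U_k\|\le Ch$, with $C$ and $P$ independent of $h$. Choosing first $h$ small and then $k$ large gives every rate $\alpha$.

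### F. The stabilizability criterion

The three constructions cover every case not excluded in Section II A. Indeed, let $\det J\neq0$. Section II C applies unless $N$ is odd and $\mu=\mu_0I$. In that case a scalar gain reduces the problem to $N=1$. If $\mu_0$ is not nonnegative, then either it fails to be nonnegative on $(0,r]$, or $\mu_0(\{0\})<0$. These are the cases of Sections II D and II E. This proves the main result.

**Theorem 2.** *For any retarded system with linearization (1), the following are equivalent:*

*(a) Some real matrix $K$ and some bounded measurable delay $\tau\ge0$ make all solutions of (2) tend to zero.*

*(b) The steady state is rapidly stabilizable.*

*(c) $\det J\ne0$ and, if $N$ is odd, $\mu$ is not a nonnegative scalar measure times the identity.*

*The controllers in (b) can be chosen to make the steady state of the nonlinear system locally exponentially stable at the prescribed rate.*

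In even dimension, the matrix $Q$ in (8) can be chosen independently of the system and arbitrarily close to $I$.

For the scalar equation of Ref. [9], $\mu=A\delta_0+B\delta_{T_1}$. Theorem 1(a,b) and Sections II D and II E then also determine the sign of the gain.

**Theorem 3.** *Let the linearization be $\dot x=Ax+Bx(t-T_1)$ with $T_1>0$. The steady state is rapidly stabilizable if and only if*

$$A+B\ne0\quad\text{and}\quad\min(A,B)<0 .$$

*Otherwise no gain and no bounded delay make (2) asymptotically stable. When $A+B>0$, a positive gain can succeed if and only if $B<0$, and a negative gain can succeed if and only if $A<0$.*

This does not contradict the high-frequency theory. The distributed-delay equation describes the limit $\nu\to\infty$ at a fixed gain and waveform, whereas here $\nu$ stays fixed as the gain grows.

### G. Stability under square-wave modulation

The waveforms above are adapted to the system. We now show that, when $A>-B>0$, the square wave of Ref. [9] already defeats the limitation. Write $T=T_1$.

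On the imaginary axis $|\lambda-A|\ge A>|B|$. By Rouché's theorem, $\Delta(\lambda)=\lambda-A-Be^{-\lambda T}$ has exactly one zero $\lambda_0$ in the closed right half-plane. It is real, positive and simple, with $\Delta'(\lambda_0)>0$.

Let $z$ be the free solution whose segment on $[T/2,3T/2]$ is $\psi$. Spectral decomposition [17] gives $\gamma>0$ and a bounded linear functional $\ell$ such that

$$z(t)=\ell(\psi)e^{\lambda_0t}+O(e^{-\gamma t})\|\psi\|.\tag{15}$$

Let $G$ be the fundamental solution, with $G(0)=1$ and $G=0$ for $t<0$. Its Laplace transform is $1/\Delta$, so its segment on $[T/2,3T/2]$ has $\ell(G)=1/\Delta'(\lambda_0)$.

For a large half-period $p$, set

$$\kappa=\frac{e^{2\lambda_0T}\Delta'(\lambda_0)}{|B|},\qquad \rho=\kappa e^{-\lambda_0p},\qquad d=p-T+\rho.\tag{16}$$

Take $\tau=0$ on $[0,p)$ and $\tau=d$ on $[p,2p)$, extended periodically. The segment $\psi=x|_{[T/2,3T/2]}$ determines the later solution. Let $U_{p,K}$ map it to the segment one period later.

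Apply (6) on $[p,p+d]$ and then on $[p+d,2p]$. As $K\to+\infty$, the solution remains bounded and tends to $z(t-d)$ on $(p,p+d]$, and to $z(t-2d)$ on $(p+d,2p]$. By variation of constants, $U_{p,K}$ converges strongly to

$$\begin{aligned}(U_p\psi)(t)={}&G(t)z(2T-2\rho)+B\int_\rho^TG(t-s)z(T-2\rho+s)\,ds\\&+B\int_0^\rho G(t-s)z(p-\rho+s)\,ds .\end{aligned}$$

Now let $p\to\infty$. The first two terms tend to $z(2T+t)$, uniformly for $t\in[T/2,3T/2]$ and $\|\psi\|\le1$. Indeed, $z$ is uniformly Lipschitz near $2T$, and the shift $2\rho$ in the integral can be transferred to $G$, which has locally bounded variation. By (15), the last term tends uniformly to $B\kappa\,\ell(\psi)G(t)$. Thus $U_p$ converges in norm to

$$U_\infty\psi=z(2T+\cdot)+B\kappa\,\ell(\psi)G .$$

The choice of $\kappa$ gives $\ell(U_\infty\psi)=0$. On the kernel of $\ell$, the map $U_\infty$ is free evolution, so $\|U_\infty^n\|\to0$ by (15). Hence $U_p$ has spectral radius less than one for all large $p$.

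Fix such a $p$. To return to finite gain we use collective compactness [20]. For large $K$, the maps $U_{p,K}$ send the unit ball into one bounded, uniformly Lipschitz set. Strong convergence therefore implies $\|(U_{p,K}-U_p)U_{p,K}\|\to0$. Telescoping gives

$$\|U_{p,K}^n-U_p^{n-1}U_{p,K}\|\to0$$

for each $n$. Choosing $n$ and then $K$ large, we obtain $\|U_{p,K}^n\|<1$.

**Theorem 4.** *Let $A>-B>0$ and $T_1>0$, so that $A+B>0$. For every sufficiently large $p$, the square-wave modulation with $\nu=\pi/p$ and $T_2=\varepsilon=d/2$, where $d$ is given by (16), makes the steady state exponentially stable for all sufficiently large $K>0$.*

## III. Examples

The Mackey–Glass system with the parameters of Ref. [9] is

$$\dot x(t)=\frac{0.2\,x(t-T_1)}{1+x(t-T_1)^{10}}-0.1\,x(t).$$

At the equilibria $x^*=\pm1$ we have $A=-0.1$ and $B=-0.4$. By Sections II D and II E, they can be stabilized at any rate, for every $T_1>0$, with a gain of either sign.

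At $x^*=0$ we have $A=-0.1$ and $B=0.2$. This is the equilibrium for which no control domain was found in Ref. [9]. Theorem 1(a) proves that none exists for $K\ge0$, at any frequency and for any waveform. For $K<0$, however, it is rapidly stabilizable for every $T_1>0$, with a control delay that never exceeds $1.2/|K|$.

The decisive step of Section II E can be followed by hand. Once the history is nearly a constant $c$, the free velocity is $g=0.1c$. A pulse of strength $20$ carries the state to $3c$. The delayed term has not yet changed, so the free velocity is now $-0.3c+0.2c=-0.1c$. A second pulse, of strength $30$, carries the state to zero.

For ordinary differential equations, Theorem 2 says that an equilibrium with invertible Jacobian can be stabilized unless the dimension is odd and the Jacobian is a positive multiple of $I$. This covers the saddle at the origin of the chaotic Lorenz system, which is excluded by the odd-number limitation in Ref. [7]. The exception shows that parity still plays a role: $\dot x=x$ in $\mathbb R^N$ can be stabilized if and only if $N$ is even.

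## IV. Conclusion

We have characterized the linearized retarded systems that can be stabilized with a constant gain matrix and one variable delay. Apart from a zero characteristic root, the only obstruction is an odd number of identical uncoupled scalar equations with nonnegative coefficients. Whenever stabilization is possible, every decay rate is possible, and a delay with finitely many harmonics suffices.

The vector result assumes that all components can be measured and driven. The constructions use the linearization and large gains, and we have not estimated the smallest gain, the number of harmonics, or the size of the nonlinear basin of attraction. We also leave open which of these steady states can be stabilized by a pure sine or sawtooth modulation.

## Appendix

**Theorem A1.** *Fix $K$ and $P\ge H\ge r$. Suppose that a measurable delay satisfies (4) and that $\|U\|<e^{-\alpha P}$. Then there is a delay (3), with $\nu=2\pi/P$, $\varepsilon<T_2$ and $f$ a trigonometric polynomial, for which all solutions of (2) satisfy $|x(t)|\le Ce^{-\alpha t}\|\varphi\|$. This delay does not exceed $\sup\tau$. The same estimate holds for the nonlinear controlled system when $\|\varphi\|$ is small.*

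*Proof.* Extend $\tau$ periodically, let $T_2$ be its mean, and let $\tau_n$ be its Fejér means. These are trigonometric polynomials with mean $T_2$ that converge to $\tau$ in $L^1(0,P)$. The Fejér kernel is positive almost everywhere, so

$$0<\tau_n\le\sup\tau<2T_2 .$$

Thus $\tau_n$ has the form (3) with $\varepsilon=\max|\tau_n-T_2|<T_2$.

For $\|\varphi\|\le1$, the solution $x$ with delay $\tau$ is bounded on $[-H,P]$ and Lipschitz on $[0,P]$, with a constant $C$ independent of $\varphi$. Hence

$$\int_0^P|x(t-\tau_n(t))-x(t-\tau(t))|\,dt\le C\|\tau_n-\tau\|_{L^1}+2C\operatorname{meas}\{t\in[0,P]:\tau_n(t)>t\}.$$

The right-hand side tends to zero because $\tau(t)<t$. Gronwall's inequality then shows that the period maps $U^{(n)}$ for the delays $\tau_n$ converge to $U$ in norm. So $\|U^{(n)}\|<e^{-\alpha P}$ for large $n$, and iteration gives the linear estimate.

The nonlinear period map is differentiable at the steady state with derivative $U^{(n)}$. In a small neighborhood it therefore multiplies the distance to the steady state by at most $e^{-\alpha P}$, which gives the nonlinear estimate. ∎

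## References

[1] E. Ott, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[2] K. Pyragas, Phys. Lett. A **170**, 421 (1992).

[3] H. Nakajima, Phys. Lett. A **232**, 207 (1997).

[4] B. Fiedler, V. Flunkert, M. Georgi, P. Hövel, and E. Schöll, Phys. Rev. Lett. **98**, 114101 (2007).

[5] H. Kokame, K. Hirata, K. Konishi, and T. Mori, IEEE Trans. Autom. Control **46**, 1908 (2001).

[6] B. de Wolff and I. Schneider, arXiv:2103.09168.

[7] A. Gjurchinovski and V. Urumov, EPL **84**, 40013 (2008); arXiv:0805.4064.

[8] W. Michiels, V. Van Assche, and S.-I. Niculescu, IEEE Trans. Autom. Control **50**, 493 (2005).

[9] A. Gjurchinovski and V. Urumov, Phys. Rev. E **81**, 016209 (2010); arXiv:1007.0817.

[10] A. Gjurchinovski, T. Jüngling, V. Urumov, and E. Schöll, Phys. Rev. E **88**, 032912 (2013); arXiv:1304.4224.

[11] G. A. Leonov and M. M. Shumafov, Avtomatika i Telemekhanika, no. 6, 87 (2018).

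[12] V. E. Pastor and G. A. González, arXiv:1805.09429 and arXiv:2406.10439.

[13] J. Sieber, arXiv:1508.05671.

[14] T. Insperger, IEEE Trans. Control Syst. Technol. **14**, 974 (2006).

[15] K. Konishi, H. Kokame, and N. Hara, Nonlinear Dyn. **63**, 513 (2011).

[16] J. M. Vegas, Electron. J. Differ. Equ. Conf. **22**, 111 (2015).

[17] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, New York, 1993).

[18] E. Fridman, A. Seuret, and J.-P. Richard, Automatica **40**, 1441 (2004).

[19] W. Rudin, *Functional Analysis*, 2nd ed. (McGraw-Hill, New York, 1991), Theorem 5.5.

[20] P. M. Anselone, *Collectively Compact Operator Approximation Theory and Applications to Integral Equations* (Prentice-Hall, Englewood Cliffs, 1971).
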